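\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Gras}{\mathrm{Gras}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\la}{\lambda}

\begin{document}

\title{Simply connected associative geometries}
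\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bertram and Kinyon showed that every associative pair is the tangent object of an associative geometry, and conjectured that this correspondence leads to an equivalence of categories. We prove that, over any commutative ring, associative pairs are equivalent to simply connected \emph{special} geometries, where special means imbeddable in a Grassmannian. Homomorphisms of pairs then integrate uniquely, as in Lie theory. We also show that the word ``special'' cannot be deleted: there is a finite geometry, satisfying all the axioms, whose tangent algebra has a subalgebra that cannot be integrated at all.
\end{abstract}

\maketitle

\section*{Introduction}

Do Lie's theorems hold for associative algebras? On the level of objects, Bertram and Kinyon \cite{BeKi10} gave a positive answer. Their \emph{associative geometries} are lattices with a quintary product $\Gamma$, modelled on the Grassmannian of a module. A geometry $\cX$ with base point has a tangent object $T\cX$, which is an associative pair, and every associative pair occurs in this way \cite[\S\S3.3, 3.4]{BeKi10}.

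Lie theory gives more. Among the groups with a given Lie algebra there is a simply connected one, on which every homomorphism of Lie algebras integrates. In the last remark of \cite[\S3.4]{BeKi10} it is asked whether the construction of a geometry from a pair can be made functorial. It is conjectured there that the geometry generated by the connected component is functorial, and that this gives an equivalence between associative pairs and geometries that are connected and simply connected in a suitable sense. We construct such an equivalence, and we show where its limits lie.

\subsection{The projective line is too small}

For a unital algebra $A$, the geometry used in \cite{BeKi10} is $\Gras_A(A\oplus A)$, with $o^+$ and $o^-$ the two summands. Take $A=\bK[u]$ with $\bK\neq0$. The graph of $u$ meets $o^+$ in $0$. A homomorphism of geometries inducing $A\to\bK$, $u\mapsto0$, would send this graph to $o^+$, and so force $o^+=0$ in the target. Thus the conjecture fails for this construction, even after passing to the subgeometry generated by the connected component.

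The module $A$ satisfies a relation, $\ker u=0$, that other modules do not. The remedy is to replace it by the direct sum of all finitely presented modules.

\subsection{The equivalence}

The axioms are recalled in Appendix A. We use the word \emph{geometry} without requiring the lattice to be complete, since generated subgeometries need not be.

\begin{definition}
A geometry is \emph{special} if it imbeds into a Grassmannian $\Gras_\bK(W)$, preserving $0$ and $1$. A geometry with base point $(o^+,o^-)$ is \emph{connected} if it is generated by the connected components of $o^+$ and $o^-$. A \emph{covering} is a homomorphism between connected special geometries whose tangent map is an isomorphism. A connected special geometry is \emph{simply connected} if every covering onto it is an isomorphism.
\end{definition}

\begin{thmA}
Let $\bK$ be a commutative unital ring. There is a functor $\cG$ from associative pairs over $\bK$ to special geometries with base point such that:
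\begin{enumerate}[label=\roman*),leftmargin=*]
\item $T\cG(\bA)=\bA$, and $\cG(\bA)$ is the geometry generated by the connected components of a base point in a Grassmannian.
\item If $\cX$ is special, every homomorphism $\bA\to T\cX$ is the tangent map of exactly one homomorphism $\cG(\bA)\to\cX$.
\item $\cG$ and $T$ form an equivalence between associative pairs and simply connected special geometries with base point.
\end{enumerate}
The same holds for complete geometries, provided that imbeddings, homomorphisms and generation respect arbitrary joins. Both versions also hold for unital algebras and geometries with a transversal triple.
\end{thmA}

In particular, every connected special geometry has a universal covering. The proviso on joins is necessary (Proposition \ref{continuity}).

\subsection{An exceptional geometry}

One would like ii) to hold for \emph{every} geometry $\cX$. This is false, however simple connectedness is defined.

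\begin{thmB}
Over $\mathbb F_2$, and hence over $\mathbb Z$, there is a finite associative geometry $\cX$ with a transversal triple, and a unital subalgebra $A$ of its tangent algebra, with the following property. There is no geometry $\cY$ with a homomorphism $\cY\to\cX$ whose tangent map is an isomorphism of $T\cY$ onto the pair $(A,A)$.
\end{thmB}

By Theorem A, this $\cX$ is not special. Yet its lattice, its dilations and its tangent algebra are those of a Grassmannian; only $\Gamma$ is changed. Theorem A is proved in Chapter 1. In Chapter 2 we deduce from the axioms that a certain expression always lies in the tangent pair. In Chapter 3 we deform $\Gamma$ so that this expression leaves $A$.

\subsection{Earlier work}

The model for the conjecture is Bertram's correspondence between Jordan pairs and generalized projective geometries \cite{Be02}; see also \cite{Be14a}, where the structure maps are only partially defined. The projective line over a ring, without lattice operations, is functorial \cite{BH00}. The map $\Gamma$ has been extended to groups and pregroupoids in \cite{Be12,Be14b} and compared with lattice polynomials in \cite{Be20}. We know of no earlier solution of the conjecture.

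Lemma \ref{free} is the standard free realization of a positive primitive formula \cite[1.2.14]{Pr09}, and the idea behind $\cG$ is that of Freyd's free abelian category \cite{Fr66}. The $S_4$-symmetry of the equations defining $\Gamma$ was observed in \cite{Be12}. Modular lattices without linear representations go back to \cite{HD44}; see also \cite{Ha87}.

\begin{notation}
We write $(xyz)_{ab}=\Gamma(x,a,y,b,z)$, and $U_a$ for the set of complements of $a$. The axioms are numbered (A1)--(A6) as in Appendix A. Homomorphisms preserve $\Gamma$, all $\Pi_r$, and the base point.
\end{notation}

\section{Generic Grassmannians}

\subsection{Terms}

Let $\bA=(\bA^+,\bA^-)$ be an associative pair. Let $\bU$ be the unital $\bK$-algebra generated by idempotents $e^+,e^-$ with sum $1$ and by the $\bK$-modules $\bA^\pm$, subject to
\[
c=e^\mp ce^\pm\quad(c\in\bA^\pm),\qquad
\langle xyz\rangle^+=xyz,\qquad \langle xyz\rangle^-=zyx .
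\]
A left $\bU$-module is the same thing as a $\bK$-module $M=M^+\oplus M^-$ with a homomorphism $\bA\to T\Gras_\bK(M)$, the base point being $(M^+,M^-)$. Alternating words of odd length reduce to a single letter, and $\bA$ has a faithful representation. Hence
\begin{equation}\label{corner}
e^\mp\bU e^\pm=\bA^\pm .
\end{equation}

A \emph{term} is an expression built with $\Gamma$ and the $\Pi_r$ from symbols for the elements of $\bA^+$ and $\bA^-$. Interpreting each symbol as a graph, we obtain for each term $t$ and each $\bU$-module $M$ a value $t(M)\in\Gras_\bK(M)$.

Let $W$ be the direct sum of one finitely presented $\bU$-module from each isomorphism class. It is a right module over $\bB=\End_\bU(W)^{\mathrm{op}}$.

\begin{lemma}\label{free}
Each $t(W)$ is a $\bB$-submodule. If $t(W)\subset t'(W)$, then $t(M)\subset t'(M)$ for all $M$. If $t(W)$ lies in a directed union of submodules $t_i(W)$, it lies in one of them.
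\end{lemma}

\begin{proof}
By induction on $t$, the condition $m\in t(M)$ says that $m$ extends to a solution of a finite homogeneous system of $\bU$-linear equations, independent of $M$. Let $M_t$ be the module presented by this system, and $m_t\in M_t$ the generator corresponding to $m$. Then
\[
t(M)=\{h(m_t)\mid h\in\Hom_\bU(M_t,M)\}.
\]
So $\bU$-linear maps preserve values of terms, which gives the first claim. View $M_t$ as a summand of $W$. If $m_t\in t'(W)$, projection gives $m_t\in t'(M_t)$, and then $t(M)\subset t'(M)$ for all $M$. Since $m_t\in t(W)$, the other claims follow.
\end{proof}

\begin{lemma}\label{tangent}
The tangent pair of $\Gras_\bB(W)$ at $(W^+,W^-)$ is $\bA$.
\end{lemma}

\begin{proof}
Let $\tau:W^+\to W^-$ be $\bB$-linear. It commutes with the projection onto the summand $\bU e^+$ of $W$. So $c=\tau(e^+)$ lies in $e^-\bU e^+=\bA^+$. Every $m\in W^+$ equals $h(e^+)$ for some $h\in\End_\bU(W)$, whence $\tau(m)=h(c)=cm$. Conversely, each $c\in\bA^+$ defines such a map and is determined by it, by \eqref{corner}. The other sign is symmetric.
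\end{proof}

\subsection{The universal geometry}

\begin{lemma}\label{component}
A subgeometry $\cY$ containing $U_{o^+}\cup U_{o^-}$ contains the connected components of $o^+$ and $o^-$.
\end{lemma}

\begin{proof}
Suppose that $a\top x$ and $U_a\cup U_x\subset\cY$, and let $y\in U_a$. The automorphism $L_{yaxa}$ maps $\cY$ into itself and $x$ to $y$. Therefore $U_y\subset\cY$. Now proceed along chains of transversal elements.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\cG(\bA)$ be the set of all $t(W)$. By Lemmas \ref{tangent} and \ref{component}, it is the subgeometry of $\Gras_\bB(W)$ generated by the connected components of $W^\pm$. Its tangent pair is $\bA$, and it is connected. This is i).

Let $\cX\subset\Gras_\bK(M)$ have a base point. A homomorphism $\bA\to T\cX$ makes $M$ a $\bU$-module, and every $t(M)$ lies in $\cX$. By Lemma \ref{free}, $t(W)\mapsto t(M)$ is well defined. It is a homomorphism with the prescribed tangent map. By Lemma \ref{component}, a homomorphism out of a connected geometry is determined by its tangent map. This proves ii). It follows that $\cG$ is a fully faithful functor, left adjoint to $T$.

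Let $\pi:\cY\to\cG(\bA)$ be a covering, and integrate $(T\pi)^{-1}$ to $\sigma:\cG(\bA)\to\cY$. Both $\pi\sigma$ and $\sigma\pi$ have the identity as tangent map, so both are identities. Thus $\cG(\bA)$ is simply connected. Conversely, if $\cX$ is simply connected, the covering $\cG(T\cX)\to\cX$ is an isomorphism. This proves iii).

For the complete version, let $\widehat\cG(\bA)$ consist of all directed unions of members of $\cG(\bA)$. It is closed under arbitrary sums. In a Grassmannian, $\Gamma$ and $\Pi_r$ commute with directed unions. So $\widehat\cG(\bA)$ is a complete subgeometry of $\Gras_\bB(W)$, again with tangent pair $\bA$. If $\cX\subset\Gras_\bK(M)$ is closed under sums, the last claim of Lemma \ref{free} shows that
\[
\textstyle\bigcup_i t_i(W)\longmapsto\bigcup_i t_i(M)\qquad\text{(directed unions)}
\]
is well defined. It is the unique join-preserving homomorphism with the given tangent map. The proof of iii) is unchanged.

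For a unital algebra $A$, use $\bU=M_2(A)$. A transversal triple $(o^+,\Delta,o^-)$ identifies $M$ with $M^+\oplus M^+$, and the transposed graph of $c\in A$ is $(\Delta c\Delta)_{o^-o^+}$. The same arguments apply.
\end{proof}

\begin{proposition}\label{continuity}
Let $\bK$ be a field and $A=\bK[u]$. If homomorphisms are not required to preserve infinite joins, then no complete special geometry $\cY$ with tangent algebra $A$ has property ii) for all complete special targets.
\end{proposition}

\begin{proof}
Otherwise there is $h:\cY\to\widehat\cG(A)$ inducing the identity of $A$. The subspaces $\ker u^n$ and $\operatorname{im}(1-uf)$ of $o^+$, for $f\in A$, are values of terms. In a special geometry each of the former lies below each of the latter. Let $s$ be the join in $\cY$ of the $\ker u^n$. Then $h(s)$ lies between $\bigcup_n\ker u^n$ and $\bigcap_f\operatorname{im}(1-uf)$ in $W^+$. As $W^+$ is a direct sum of cyclic modules, both equal its $u$-power torsion submodule $N$.

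Let $W^*$ be a nonprincipal ultrapower of $W$ over $\mathbb N$. There are two homomorphisms $\widehat\cG(A)\to\Gras_\bK(W^*)$ with the same tangent map: $x\mapsto x^*$, and the join-preserving one. They differ at $N$, since $N^*$ contains elements killed by no power of $u$. Composing with $h$ contradicts uniqueness.
\end{proof}

\section{Consequences of the axioms}

In this chapter geometries are not assumed to be special. Replacing $\Gamma(x,a,y,b,z)$ by $\Gamma(z,a,y,b,x)$ gives a geometry on the dual lattice, so every statement has a dual.

\subsection{Modularity}

The axioms mention neither monotonicity nor the modular law, but they imply both.

\begin{proposition}\label{modular}
Every geometry $\cX$ is a modular lattice. If $(f,g)$ is a structural pair of maps $\cX\to\cX$, then $f$ is monotone, $fgf=f$, and
\[
fg(x)=(x\lor f0)\land f1 .
\]
Consequently $\Gamma$ is monotone in each argument, and
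\begin{equation}\label{bounds}
x\land a,\ \ b\land z,\ \ a\land y\land b\ \le\ \Gamma(x,a,y,b,z)\ \le\ x\lor b,\ \ a\lor z,\ \ x\lor y\lor z .
\end{equation}
Only the conditions on $\Gamma$ in (A1)--(A4) are used.
\end{proposition}

\begin{proof}
\emph{Step 1.} The map $M_{xxxx}$ is constant with value $x$, and it is structural. Hence $(xxx)_{ab}=x$ for all $a,b$. The product $(\ )_{aa}$ is symmetric in its outer arguments and satisfies $(aya)=a$, so
\[
(xya)=((xya)ya)=((ayx)ya)=(a(yxy)a)=a .
\]
By (A2), $\Gamma$ takes the value $c$ whenever three of $x,a,b,z$ equal $c$. For $c=gfx$ this gives $fc=f\Gamma(x,c,x,c,c)=\Gamma(fx,fx,fx,fx,fc)=fx$. Thus $fgf=f$.

\emph{Step 2.} We show that $(xyz)_{01}=z$; all brackets in this step have index $01$. The map $e:z\mapsto(11z)$ is self-adjoint and idempotent, and it fixes $0$ and $1$. By (A4)(iii) and (A2), $\Gamma(0,1,1,z,0)=z$. Hence
\[
z=\Gamma(e0,1,e1,z,e0)=e\Gamma(0,1,1,ez,0)=e^2z,
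\]
and $e$ is the identity. The self-adjoint map $r:x\mapsto(x11)$ sends both $0$ and $1$ to $1$. Therefore $rz=\Gamma(r1,0,r1,1,rz)=r\Gamma(1,1,1,1,z)=1$. It follows that $(yx1)=((yx1)11)=1$, and $(xyz)=(11(xyz))=(1(yx1)z)=z$.

\emph{Step 3.} By Step 2 and (A2), $\Gamma(0,c,y,x,1)=x$. So for all $c$ and $y$,
\begin{equation}\label{fg}
fg(x)=f\Gamma(0,gc,y,gx,1)=\Gamma(f0,c,fy,x,f1).
\end{equation}
Put $u=f0$ and $v=f1$, and let $p$ lie in the image of $f$. Then $p=(uuv)_{up}$ by \eqref{fg}. With the same index, $p=((uuu)uv)=(uup)=u\lor p$. So $f0\le p$.

\emph{Step 4.} The map $j_b=L_{1b11}$ is self-adjoint and idempotent, and $j_bp=j_pb$ by (A2). Also $j_b0=b$ and $j_b1=1$. Let $s=j_bp$. By Step 3, $s\ge b\lor p$, and \eqref{fg} gives $s=(bb1)_{bp}$. Hence
\[
(ssp)_{bp}=(b(s1b)p)_{bp}=b\lor p .
\]
On the other hand, $j_p$ fixes $s$ and $p$ and sends $b$ to $s$. So
\[
(ssp)_{bp}=j_p\Gamma(s,s,s,p,p)=j_p(s\lor p)=s .
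\]
Thus $j_bp=b\lor p$. Dually, $m_b:p\mapsto b\land p$ is self-adjoint and structural.

\emph{Step 5.} By \eqref{fg}, $fg$ depends only on $u=f0$ and $v=f1$, and $u\le v$. The mutually adjoint maps $j_um_v$ and $m_vj_u$ also send $0,1$ to $u,v$. Using each of them in place of $f$, we get
\[
fg(x)=v\land(u\lor x)=u\lor(v\land x).
\]
Every pair $u\le v$ occurs, so the lattice is modular. If $x\le x'$ lie in the image of $g$, then $fx'=f\Gamma(x,gfx,x,gfx',x')=fx\lor fx'$. Since $gf$ is monotone, so is $f=f\circ gf$.

By (A3) and (A2), $\Gamma$ is now monotone. Comparison with the values in (A4)(i), (ii) and Step 1 gives \eqref{bounds}.
\end{proof}

\begin{lemma}\label{domain}
If $y\le x\lor a$ and $z\le y\lor b$, then $z\le\Gamma(x,a,y,b,z)\lor a$.
\end{lemma}

\begin{proof}
Take first $f=L_{01xy}$, with adjoint $g=L_{x10y}$. By \eqref{bounds}, $g0\ge x$, $g1\ge y$, $gc\le x\lor c$ for all $c$, and $x\land y\le fa\le y$. Hence $y\le gfa\le x\lor fa$, and modularity gives $fa=y$. By (A2) this says $\Gamma(y,a,x,0,1)=y$.

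Now take $f=L_{xayb}$ and $g=L_{yaxb}$. Then $g1\ge y$ by the above, and $g1\ge b$ by \eqref{bounds}. So $z\le g1$, whence $z\le gfz\le a\lor fz$.
\end{proof}

\subsection{Potentials and flows}

From now on, all vector spaces are over $K=\mathbb F_2$. Label the edges of the complete graph $K_4$ by $x,a,y,b,z,\omega$, so that its triangles and its stars are
\[
xay,\ \ ybz,\ \ xb\omega,\ \ az\omega
\qquad\text{and}\qquad
xa\omega,\ \ ayz,\ \ xyb,\ \ bz\omega .
\]
A \emph{potential} is a family of vectors $(w_e)$ with sum zero on every triangle. A \emph{flow} is a family $(\la_e)$ with sum zero on every star. In a Grassmannian, $\Gamma(s_x,s_a,s_y,s_b,s_z)$ is the set of all $w_\omega$, where $w$ is a potential with $w_e\in s_e$ for $e\ne\omega$.

Potentials are linear maps on a three-dimensional space $P$, with $w_e=w(p_e)$. Flows are linear maps on a three-dimensional space $F$, with $\la_e=\la(f_e)$. The $p_e$ are distinct and nonzero, and three of them are dependent exactly when they form a triangle. The same holds for the $f_e$ and stars. Flows and potentials are each other's orthogonal complements; in particular we have Tellegen's identity \cite{Te52}
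\begin{equation}\label{tellegen}
\textstyle\sum_e f_e\otimes p_e=0 .
\end{equation}

\emph{Rows} and \emph{columns} over an algebra will have two entries, indexed by superscripts. A \emph{configuration} is a flow $\la$ of rows together with a potential $w$ of columns such that $\la_ew_e=0$ for all $e$. By \eqref{tellegen}, it is enough to check this on five edges.

\subsection{A forced complement}

Let $\cY$ be a geometry with base point $(o,\infty)$ and tangent pair $\bA$, where $2\bA^+=0$. Fix $v\in\bA^-=U_o$. For $x,z\in\cY$ and $p\in\bA^+=U_\infty$, put
\[
xz=(xvz)_{\infty o},\qquad x/p=(xpv)_{\infty o},\qquad p\backslash x=(vpx)_{\infty o}.
\]
The product is associative and monotone, and it makes $\bA^+$ an algebra with zero element $o$. For a column $\xi$ over $\bA^+$, let $I(\xi)=\xi^2/\xi^1$.

\begin{proposition}\label{forced}
Let $(\la,w)$ be a configuration over $\bA^+$ whose entries $w_a^1$ and $\la_a^2$ are zero. Put $p=w_\omega^1$, $\mu=\la_\omega^2$ and
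\[
\gamma=\Gamma\bigl(I(w_x),\infty,I(w_y),I(w_b),I(w_z)\bigr).
\]
Then $\mu\gamma p\in\bA^+$.
\end{proposition}

\begin{proof}
For $c\in\bA^+$, the maps $f:x\mapsto x/c$ and $g:x\mapsto xc$ form a structural pair. We have $f\infty=\infty$ by (A4)(iv) and (A2). By \eqref{bounds}, $f0\le o\land f\infty=0$ and $g1\ge\infty\lor oc=1$. So Proposition \ref{modular} gives $fgx=x\land f1$ and $gfx=x\lor g0$. This and its dual show that
\[
x/c\le y\iff x\le yc,\qquad\qquad cy\le x\iff y\le c\backslash x .
\]
In particular $x\mapsto x/c$ and $y\mapsto cy$ preserve joins. For a row $\nu$, let $N(\nu)=\nu^2\backslash\nu^1$; this is the dual of $I$. We need three facts.

(a) $I(\xi)\lor\infty=(\xi^2\lor\infty)/\xi^1=1/\xi^1$.

(b) If $\nu\xi=0$, then $I(\xi)\le N(\nu)$. Indeed, $N(\nu)\xi^1=\nu^2\backslash(\nu^1\xi^1)$ by (A1), so the inequality is equivalent to $\nu^2\xi^2\le\nu^1\xi^1$.

(c) $I(\xi+\eta)\le I(\xi)\lor I(\eta)$. Call the right side $x$, so that $\xi^2\le x\xi^1$ and $\eta^2\le x\eta^1$. Let $k$ be the adjoint of left multiplication by $x$. By \eqref{bounds}, $k\infty\le\infty$ and $xo\ge o$. Hence
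\[
x(\xi^1+\eta^1)\ge x\,\Gamma(\xi^1,k\infty,o,k\infty,\eta^1)
=\Gamma(x\xi^1,\infty,xo,\infty,x\eta^1)\ge\xi^2+\eta^2 ,
\]
which is (c).

We have $w_x^1=w_y^1$, $w_z=w_y+w_b$ and $w_z^1=p$. By (a), (c) and Lemma \ref{domain}, $\gamma\lor\infty\ge1/p$. Take $c=p$ above and put $u=\gamma p\lor\infty$. By modularity,
\[
fu=(\gamma\land f1)\lor\infty=f1 .
\]
Since $g0\le u$, it follows that $u=gfu=1$. Also $\mu\infty\le\infty$, and therefore
\[
\mu\gamma p\lor\infty\ \ge\ \mu u=\mu1\ \ge\ \mu o=o .
\]
Thus $\mu\gamma p\lor\infty=1$.

Let $\gamma'$ be defined like $\gamma$, with $N(\la_e)$ in place of $I(w_e)$. We have $\la_z^2=\la_y^2$, $\la_x=\la_y+\la_b$ and $\la_x^2=\mu$. So the dual argument gives $\mu\gamma'p\land\infty=0$. By (b), $\gamma\le\gamma'$, and hence $\mu\gamma p\land\infty=0$.
\end{proof}

\section{An exceptional geometry}

\subsection{The algebra}

Put $F_1=F$, $F_2=F/Kf_a$, $P_1=P/Kp_a$, $P_2=P$, and $V=F_1\oplus F_2\oplus P_1\oplus P_2$. The natural maps $F\to F_i$ and $P\to P_i$ are the entries of a flow $\la^\circ$ of rows and a potential $w^\circ$ of columns over $V$. For a row $\nu$ and a column $\xi$, write $\nu\otimes\xi=\nu^1\otimes\xi^1+\nu^2\otimes\xi^2$. Define
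\[
\iota:F\otimes P\to(F_1\otimes P_1)\oplus(F_2\otimes P_2)\subset V\otimes V,
\qquad f\otimes p\mapsto\la^\circ(f)\otimes w^\circ(p).
\]
Let $t_e=f_e\otimes p_e$. The kernel of $\iota$ is $Kt_a$. Put $r_e=\iota t_e$ for $e\ne a$, and let $\cR$ be the span of these five tensors.

\begin{lemma}\label{ranks}
The $t_e$ are the only tensors of rank one in their span. The only linear relation among the $r_e$ is $\sum r_e=0$. They have rank two, and every other nonzero element of $\cR$ has rank at least three.
\end{lemma}

\begin{proof}
By \eqref{tellegen}, we need only consider sums of at most three $t_e$, and of at most two $r_e$. For two or three edges, one of the families $(f_e)$, $(p_e)$ is independent and the other has rank at least two. This proves the first claim.

Both blocks of $r_e$ have rank one. Both blocks of $r_e+r_{e'}$ are nonzero. The first has rank two unless $ee'a$ is a triangle, and the second has rank two unless $ee'a$ is a star.
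\end{proof}

Our algebra is the graded local algebra
\[
A=K\oplus V\oplus(V\otimes V)/\cR ,
\]
with radical $J$ and $J^3=0$. Over $A$, the pair $(\la^\circ,w^\circ)$ is a configuration satisfying the hypothesis of Proposition \ref{forced}.

A row or column is \emph{radical} if its entries lie in $J$; a bar then denotes its class modulo $J^2$. It is \emph{full} if, moreover, its two entries are independent modulo $J^2$. A pair $(\nu,\xi)$ with $\nu\xi=0$ is \emph{active} if both members are full. Put $\rho(\nu,\xi)=1$ in this case and $\rho(\nu,\xi)=0$ otherwise. For radical $\nu,\xi$ with $\nu\xi=0$, the tensor $\bar\nu\otimes\bar\xi$ is one of the $r_e$ if the pair is active, and zero if not.

A space $U^*$ of rows and a space $U$ of columns form an \emph{orthogonal pair} if $U^*U=0$.

\begin{lemma}\label{rigid}
If $\nu$ is full and $\nu\xi=0$, then $\xi$ is radical, and $\bar\xi$ is either zero or a full column determined by $\bar\nu$. The same holds with rows and columns interchanged. In particular, $\rho$ is bilinear on every orthogonal pair.
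\end{lemma}

\begin{proof}
The part of degree one of $\nu\xi=0$ shows that $\xi$ is radical. If $\bar\xi\ne0$, then $\bar\nu\otimes\bar\xi=r_e$ for some $e$. The entries of $\bar\nu$ then span the same plane as those of $\la^\circ_e$. This determines $e$, and hence $\bar\xi$.

If an orthogonal pair contains an active $(\nu,\xi)$, it is therefore radical and reduces to $(K\bar\nu,K\bar\xi)$ modulo $J^2$. So $\rho$ is the product of the two coefficients.
\end{proof}

\subsection{Critical configurations}

\begin{definition}
A configuration over $A$ is \emph{critical} if it is radical and has an odd number of active edges. Put $\kappa(\la,w)=1$ if $(\la,w)$ is critical, and $\kappa(\la,w)=0$ otherwise.
\end{definition}

The function $\kappa$ is invariant under the symmetries of $K_4$. On radical configurations it equals $\sum_e\rho(\la_e,w_e)$.

\begin{lemma}\label{normal}
In a radical configuration the five tensors $r_e$ occur with the same parity. A critical configuration has exactly five active edges. Modulo $J^2$, it arises from $(\la^\circ,w^\circ)$ by a symmetry of $K_4$, a change of basis of $K^2$ and an automorphism of $A$. In particular, $\bar\la$ and $\bar w$ are injective on $F$ and $P$.
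\end{lemma}

\begin{proof}
The first two claims follow from \eqref{tellegen} and Lemma \ref{ranks}. Relabel a critical configuration so that $a$ is the inactive edge.

Since all $r_e$ occur, the entries of $\bar w$ span the five-dimensional space $P_1\oplus P_2$, and those of $\bar\la$ span $F_1\oplus F_2$. So $\bar w$ and $\bar\la$ are injective. As $\bar\la_a\otimes\bar w_a=0$, we can choose the basis of $K^2$ so that $\bar w_a^1=0$ and $\bar\la_a^2=0$. Then $(\bar\la^1,\bar\la^2,\bar w^1,\bar w^2)$ is a linear automorphism of $V$ carrying $(\la^\circ,w^\circ)$ to $(\bar\la,\bar w)$. It permutes the $r_e$, so it extends to an automorphism of $A$.
\end{proof}

The \emph{Gram map} of a configuration is the bilinear map $(f,p)\mapsto\la(f)w(p)$ from $F\times P$ to $A$.

\begin{lemma}\label{gram}
A configuration $(\la,w)$ having the same Gram map as a critical one is critical.
\end{lemma}

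\begin{proof}
We may assume that the Gram map $\Lambda$ is that of $(\la^\circ,w^\circ)$. It takes values in $J^2$, and by Lemma \ref{ranks}:
\begin{equation}\label{zeros}
\text{for $f,p\ne0$, }\quad\Lambda(f,p)=0\iff(f,p)=(f_e,p_e)\text{ for some }e .
\end{equation}
In particular, no nonzero vector is $\Lambda$-orthogonal to a plane.

Suppose that $w$ is not radical. After a change of basis in $\mathrm{GL}_2(A)$, some $w(p_0)$ has entries $1,0$. Then $\la^1=\Lambda(\cdot,p_0)$ takes values in $J^2$. So $\Lambda(f,p)=\la^2(f)w^2(p)$ for $p$ in the plane $H=(w^1)^{-1}(J)$.

If $w^2(H)$ contained a unit, $\la^2$ would take values in $J^2$. Then $\Lambda(F,p)=0$ for a nonzero $p\in H$ with $w^2(p)\in J$, which is impossible. Hence $w^2(H)\subset J$. The plane $H$ contains some $p_e$, since six of the seven nonzero vectors of $P$ have this form. If $w^2(p_e)\in J^2$, then $\Lambda(\cdot,p_e)$ vanishes on $(\la^2)^{-1}(J)$, which contains a plane. Otherwise $\la^2(f_e)w^2(p_e)=0$ forces $\la^2(f_e)\in J^2$, as $\cR$ has no tensor of rank one, and so $\Lambda(f_e,H)=0$. Both cases contradict \eqref{zeros}. Thus $w$ is radical, and by symmetry so is $\la$.

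All tensors $\bar\la(f)\otimes\bar w(p)$ now lie in the image $\cT$ of $\iota$. Only six nonzero elements of $\cT$ have a zero block. For the nonzero $p_0\in P$ different from all $p_e$, the map $\Lambda(\cdot,p_0)$ takes seven distinct nonzero values. So some $\bar\la(f_0)\otimes\bar w(p_0)$ has two nonzero blocks, necessarily of rank one. After a change of basis of $K^2$, we have $0\ne\bar\la^i(f_0)\in F_i$ and $0\ne\bar w^i(p_0)\in P_i$. Varying $p$ with $f=f_0$, and $f$ with $p=p_0$, gives $\bar w^i(P)\subset P_i$ and $\bar\la^i(F)\subset F_i$.

The two blocks of an element of $\cT$ have the same image in $F_2\otimes P_1$. Hence
\[
(\bar\la^1(f)\bmod f_a)\otimes\bar w^1(p)=\bar\la^2(f)\otimes(\bar w^2(p)\bmod p_a)
\quad\text{for all }f,p .
\]
If both sides vanish identically, then $\bar\la^1$ and $\bar w^2$ have rank one, and $\Lambda$ vanishes on the product of their kernels. This contradicts \eqref{zeros}. So the corresponding factors on the two sides agree, which means
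\[
\bar\la(f)\otimes\bar w(p)=\iota\bigl(\bar\la^1(f)\otimes\bar w^2(p)\bigr).
\]
By \eqref{zeros}, $\bar\la^1$ and $\bar w^2$ are injective. By Lemma \ref{ranks}, the six tensors $\bar\la^1_e\otimes\bar w^2_e$ are therefore a permutation of the $t_e$. Exactly five edges are active.
\end{proof}

\subsection{Three identities for $\kappa$}

The next three lemmas will make the deformed product well defined, para-associative and structural.

\begin{lemma}\label{bilinear}
Fix an orthogonal pair on each edge $e\ne\omega$. Then $\kappa$ is bilinear on the flows and potentials whose values on these edges lie in the given spaces.
\end{lemma}

\begin{proof}
We may assume that some such configuration is critical. Then at least four of the five orthogonal pairs contain an active pair, and so are radical. A flow or potential vanishing on four edges is zero. Applied to constant terms, this shows that all our flows and potentials are radical. Thus $\kappa=\sum_e\rho$. The values on $\omega$ also form an orthogonal pair, by \eqref{tellegen}, and Lemma \ref{rigid} applies to each summand.
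\end{proof}

Fix orthogonal pairs $(Z_a^*,Z_a)$ and $(Z_b^*,Z_b)$. A \emph{hexagon} consists of rows $\la_i$ and columns $w_i$, $i\in\mathbb Z/6$, with $\sum\la_i=0$, $\sum w_i=0$, $\la_iw_i=0$ and
\[
(\la_i+\la_{i+1},\,w_i+w_{i+1})\in
\begin{cases}Z_b^*\times Z_a&(i\text{ odd}),\\ Z_a^*\times Z_b&(i\text{ even}).\end{cases}
\]
Place the members $i,i+1,i+2$ on the edges $x,y,z$ if $i$ is odd, and on $z,y,x$ if $i$ is even. This determines a configuration $C_i$. The configurations $C_i$ and $C_{i+3}$ agree on the edge $\omega$.

\begin{lemma}\label{hexagon}
For a bilinear form $\varphi$ on $Z_a^*\times Z_a$, the sum of its values on the $a$-edges of $C_i$ and $C_{i+3}$ is independent of $i$; likewise for $b$. The sum $\kappa(C_i)+\kappa(C_{i+3})$ is also independent of $i$.
\end{lemma}

\begin{proof}
Put $\nu_i=\la_i+\la_{i+1}$ and $\alpha_i=w_i+w_{i+1}$. Then $\nu_2+\nu_4+\nu_6=0$ and $\alpha_1+\alpha_3+\alpha_5=0$, whence
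\[
\varphi(\nu_2,\alpha_1)+\varphi(\nu_4,\alpha_5)=\varphi(\nu_2,\alpha_3)+\varphi(\nu_6,\alpha_5).
\]
This compares $i=1$ with $i=2$; the other cases are symmetric. Taking $\varphi=\rho$ proves the last claim for radical hexagons.

It remains to show that a hexagon is radical if some $C_i$, say $C_1$, is critical. If both $a$ and $b$ are active in $C_1$, the four spaces are radical, and the claim follows. Otherwise, by symmetry, $a$ is the inactive edge. Let $(\la_d,w_d)$ be the $\omega$-edge of $C_1$. The spaces $Z_b$ and $Z_b^*$ are radical, and modulo $J^2$ they are spanned by $w_1+w_d$ and $\la_3+\la_d$ respectively.

Since $w_6+w_1\in Z_b$, the column $w_6$ is radical, and $\bar w_6$ is $\bar w_1$ or $\bar w_d$. So $w_6$ is full, and $\la_6$ is radical. In the same way $\bar\la_4$ is $\bar\la_3$ or $\bar\la_d$, so $\la_4$ is full and $w_4$ is radical. The fifth member is radical because the sums vanish.
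\end{proof}

Now call four edges \emph{inner} and the other two \emph{in} and \emph{out}. Fix orthogonal pairs on the inner edges. Let $\cL$ and $\cW$ be the spaces of flows and potentials whose inner values lie in them. A \emph{prism} is a pair of linear maps $F\to\cL$ and $P\to\cW$ such that, for each $e$, the images of $f_e$ and $p_e$ form a configuration $D_e$. Evaluating the two maps on the edge \emph{in}, or on the edge \emph{out}, gives two further configurations $C_{\rm in}$ and $C_{\rm out}$.

\begin{lemma}\label{prism}
In a prism, $\kappa(C_{\rm in})=\kappa(C_{\rm out})$ and $\sum_e\kappa(D_e)=0$.
\end{lemma}

\begin{proof}
By \eqref{tellegen} and orthogonality on the inner edges, $C_{\rm in}$ and $C_{\rm out}$ have the same Gram map. Lemma \ref{gram} gives the first claim. For the second, we may assume that $\cL\times\cW$ contains a critical configuration $(\la',w')$. At least three of its inner edges are active.

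Suppose that three of these form a path. Their $p_e$ and their $f_e$ are bases, so $\cL$ and $\cW$ are radical. Write each $\kappa(D_e)$ as a sum of six values of $\rho$, and sum over $e$. The contribution of each inner edge vanishes by Lemma \ref{rigid} and \eqref{tellegen}. What remains is $\kappa(C_{\rm in})+\kappa(C_{\rm out})=0$.

Otherwise exactly three inner edges are active, and they form a star or a triangle. These cases are exchanged by interchanging rows with columns and each edge with the opposite one. So assume that the inner edges are $x,y,b,a$, with $a$ inactive. We claim that
\[
\kappa(\la,w)=\rho(\la_b,w_b)\quad\text{for every configuration }(\la,w)\in\cL\times\cW .
\]
By bilinearity of $\rho$ and \eqref{tellegen}, this will finish the proof.

Since $\bar\la'_a$ and $\bar w'_a$ are nonzero and not full, Lemma \ref{rigid} shows that the orthogonal pair on $a$ contains no full row or column. So $a$ is never active, and $\kappa=1$ implies that $b$ is active.

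Conversely, suppose that $b$ is active. On $e=x,y,b$, the classes $\bar\la_e$ and $\bar w_e$ are multiples of $\bar\la'_e$ and $\bar w'_e$. The star relation $xyb$ gives $\bar\la_e=\bar\la'_e$ on all three edges. Since $w_a=w_x+w_y$ is not full, either $\bar w_x=\bar w_y=0$ or $\bar w=\bar w'$.

In the first case $\bar w_z=\bar w'_b$, so $\la_z$ is radical with $\bar\la_z\in\{0,\bar\la'_b\}$. Then $\bar\la_a=\bar\la_y+\bar\la_z$ is $\bar\la'_y$ or $\bar\la'_x$, which is full. This is impossible. In the second case $w_z$ is full, so $\la_z$ is radical, and hence the whole configuration is radical. It contains three distinct tensors $r_e$ and has an inactive edge. By Lemma \ref{normal}, it is critical.
\end{proof}

\subsection{The deformed product}

Let $A^*$ be the dual of $A$, a left $A$-module by $(c\chi)(c')=\chi(c'c)$, and let $E=A\oplus A^*$. The algebra $\bB=K\oplus A^*$, in which $A^*A^*=0$, acts on $E$ from the right by $(c,\psi)\chi=(0,c\chi)$. This commutes with the left action of $A$. Put
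\[
W=E\oplus E=A^2\oplus(A^*)^2,\qquad\cX=\Gras_\bB(W).
\]
Rows are in duality with $(A^*)^2$ by $\langle\nu,\psi\rangle=\psi^1(\nu^1)+\psi^2(\nu^2)$. For a subspace $s\subset W$, let $S(s)$ be its projection to $A^2$, and let $S^*(s)$ be the annihilator of $s\cap(A^*)^2$. Since $\langle\nu,\xi\chi\rangle=\chi(\nu\xi)$, the subspace $s$ lies in $\cX$ exactly when $(S^*(s),S(s))$ is an orthogonal pair.

A \emph{presentation} consists of finite-dimensional spaces $\cL,\cW$, a bilinear form $\Phi$ on $\cL\times\cW$, and linear \emph{output} maps $l\mapsto[l]$ to rows and $m\mapsto[m]$ to columns whose images are orthogonal. It presents the element
\[
\bigl\{([m],\psi)\ \big|\ m\in\cW,\ \ \langle[l],\psi\rangle=\Phi(l,m)\text{ for all }l\in\cL\bigr\}
\]
of $\cX$. Every $s\in\cX$ has a \emph{canonical} presentation $(S^*(s),S(s),\varphi_s)$, in which the outputs are inclusions.

Presentations $(\cL_e,\cW_e,\Phi_e)$ of five elements $s_e$, $e\ne\omega$, can be \emph{glued} as follows. An element of the new space $\cW$ is a potential $w$ together with elements $m_e\in\cW_e$ such that $[m_e]=w_e$; its output is $w_\omega$. The new space $\cL$ is defined in the same way from flows $\la$ and elements $l_e\in\cL_e$. The new form is
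\[
\Phi=\textstyle\sum_{e\ne\omega}\Phi_e(l_e,m_e)+\kappa(\la,w),
\]
which is bilinear by Lemma \ref{bilinear}.

\begin{lemma}\label{glue}
The element presented in this way depends only on the $s_e$; we denote it by $\Gamma_\kappa(s_x,s_a,s_y,s_b,s_z)$. It equals $\Gamma(s_x,s_a,s_y,s_b,s_z)$ if two of the arguments are equal or have sum $W$.
\end{lemma}

\begin{proof}
A flow is determined by its values on the edges $e\ne\omega$. So on the flows and potentials involved we can write $\kappa(\la,w)=\sum_{e\ne\omega}\langle\la_e,k_e(w)\rangle$, with linear maps $k_e$ into $(A^*)^2$.

Fix an element of $\cW$ and a value $\psi_\omega$, and consider the linear system
\[
\langle[l],\psi_e+k_e(w)\rangle=\Phi_e(l,m_e)\qquad(e\ne\omega,\ l\in\cL_e)
\]
for a potential $\psi$ with this value. Flows are the orthogonal complement of potentials. Hence the system is solvable exactly when $\langle\la_\omega,\psi_\omega\rangle=\Phi$ on all of $\cL$. So the presented element consists of the pairs $(w_\omega,\psi_\omega)$, where $w$ and $\psi$ are potentials with
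\[
(w_e,\psi_e+k_e(w))\in s_e\qquad(e\ne\omega).
\]
The outputs of any presentation of $s_e$ include $S^*(s_e)$ and $S(s_e)$. Thus the same $k_e$ serve for the canonical presentations, which proves independence. If $\kappa$ vanishes we may take $k_e=0$, and we obtain $\Gamma$.

Suppose that the canonical presentations admit a critical $(\la,w)$, and take two edges $e,e'\ne\omega$. One of them, say $e$, is active. If $s_e=s_{e'}$, then $\bar w_{e'}\in K\bar w_e$, contrary to the injectivity of $\bar w$. If $s_e+s_{e'}=W$, then the constant terms of $S(s_{e'})$ fill $K^2$, because $S(s_e)$ is radical. But they are annihilated by $\bar\la_{e'}\ne0$. So in both cases $\kappa$ vanishes.
\end{proof}

By the lemma, a nested expression in $\Gamma_\kappa$ can be presented by repeated gluing. Its form is the sum of one $\varphi_s$ for each occurrence of an argument $s$ and one $\kappa$ for each occurrence of $\Gamma_\kappa$.

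\begin{theorem}
With its usual lattice and dilations, and with the product $\Gamma_\kappa$, the set $\cX$ is an associative geometry over $\mathbb F_2$. Its tangent algebra at the triple formed by $o=E\oplus0$, the diagonal and $\infty=0\oplus E$ is $\End_\bB(E)$, which contains $A$.
\end{theorem}

\begin{proof}
Axioms (A4)--(A6) and the tangent algebra involve only $5$-tuples with two equal or two transversal members. On these, $\Gamma_\kappa=\Gamma$. Axiom (A2) holds because $\kappa$ is invariant under the symmetries of $K_4$.

For (A1), consider the three bracketings of $s_1,\dots,s_5$, with $a,b$ fixed. In each glued presentation, $\cL\times\cW$ is the set of hexagons for the pairs $(S^*(a),S(a))$ and $(S^*(b),S(b))$ such that $(\la_i,w_i)\in S^*(s_i)\times S(s_i)$ for $i\le5$. The output is the sixth member. Up to symmetries of $K_4$ fixing $a$ and $b$, the two occurrences of $\Gamma_\kappa$ carry the configurations $C_i$ and $C_{i+3}$, with $i=1,2,3$ respectively. By Lemma \ref{hexagon}, the three forms coincide.

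For (A3), let $f$ be one of the operators $L,M,R$. It is given by four submodules placed on inner edges, with argument on the edge \emph{in} and value on the edge \emph{out}. A symmetry of $K_4$ shows that its adjoint $g$ is given by the same data, with \emph{in} and \emph{out} interchanged. We compare
\[
f\,\Gamma_\kappa(s_x,gs_a,s_y,gs_b,s_z)\qquad\text{and}\qquad
\Gamma_\kappa(fs_x,s_a,fs_y,s_b,fs_z).
\]
Each of the edge sets $\{a,b,\omega\}$ and $\{x,y,z\}$ is a path, so it gives bases of $P$ and of $F$. Consequently both glued presentations have the same $\cL\times\cW$. It is the set of prisms in which $C_{\rm in}$ has its values in $S^*(s_e)\times S(s_e)$ for $e=x,y,z$, and $C_{\rm out}$ does so for $e=a,b$. In both, the output is the $\omega$-edge of $C_{\rm out}$.

The sum of the two forms is
\[
\kappa(C_{\rm in})+\kappa(C_{\rm out})+\sum_e\kappa(D_e)+\sum_s\sum_e\varphi_s(D_e),
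\]
where $s$ runs over the four inner submodules and $\varphi_s$ is evaluated on the corresponding edge of $D_e$. The last part vanishes by \eqref{tellegen}, and the rest by Lemma \ref{prism}. So $(f,g)$ is structural for $\Gamma_\kappa$, and Proposition \ref{modular} now applies.

It remains to treat the dilations $\Pi_0(x,a,z)=\Pi_1(z,a,x)=x\land(z\lor a)$. By Lemma \ref{glue} and Appendix A, $\Gamma_\kappa(x,a,z,b,z)=\Pi_0(x,a,z)\lor(z\land b)$. Hence
\[
\Pi_0(fx,a,fz)=f\,\Gamma_\kappa(x,ga,z,g0,z)=f\bigl(\Pi_0(x,ga,z)\lor(z\land g0)\bigr).
\]
The last expression is $f\Pi_0(x,ga,z)$, because $fu=f(gfu)$ depends only on $u\lor g0$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that $h:\cY\to\cX$ identifies $T\cY$ with $(A,A)$. Apply Proposition \ref{forced} in $\cY$, with $v=1$ and the configuration $(\la^\circ,w^\circ)$, and then apply $h$. It follows that $\mu\gamma p$, computed in $\cX$, is the graph of an element $\tau\in A$.

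In $\cX$, the products and quotients of Chapter 2 are ordinary compositions of relations, since $o\top\infty$. Thus $I(w^\circ_e)=w_e^\circ A\oplus w_e^\circ A^*$. These submodules and $\infty$ have $\varphi_s=0$, and $\la^\circ$ is a flow in the glued presentation of $\gamma$.

Evaluate the relation $\mu\gamma p$ at $(1,0)\in E$, where its value is $(\tau,0)$. We find an element $(\xi,\psi)\in\gamma$ with
\[
\xi^1=p,\qquad\psi^1=0,\qquad\mu\psi^2=0 .
\]
Hence $\langle\la^\circ_\omega,\psi\rangle=(\mu\psi^2)(1)=0$.

On the other hand, by the definition of $\Gamma_\kappa$ there is a configuration $(\la^\circ,w)$ with $w_\omega=\xi$ and $\langle\la_\omega^\circ,\psi\rangle=\kappa(\la^\circ,w)$. By Lemma \ref{rigid}, $w$ is radical and $\bar w_e=c_ew^\circ_e$ for $e\ne a$, with $c_e\in K$. Since $\xi^1=p\notin J^2$, we have $c_\omega=1$. The triangles $xb\omega$ and $ybz$ then force all $c_e=1$. So $\kappa(\la^\circ,w)=1$, a contradiction.
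\end{proof}

\section{Further topics}

\subsubsection*{(1) Other characteristics}
Theorem A holds over every base ring, but we have proved Theorem B only in characteristic two. Lemma \ref{gram} uses that the field has two elements. We have not carried out the construction over other fields.

\subsubsection*{(2) Additional axioms}
By Theorem B, the axioms of \cite{BeKi10} do not characterize special geometries. We do not know whether finitely many further axioms would do so, or would at least restore part ii) of Theorem A.

\section*{Appendix A: associative geometries}

This appendix recalls what we use from \cite{BeKi10}. On the lattice $\Gras_\bB(W)$ of submodules of a right module $W$ over a $\bK$-algebra $\bB$, one defines, for $r\in\bK$,
\begin{align*}
\Gamma(x,a,y,b,z)&=\{\xi+\beta\mid \xi\in x,\ \beta\in b,\ \exists\,\alpha\in a:\ \xi-\alpha\in y,\ \xi+\beta-\alpha\in z\},\\
\Pi_r(x,a,z)&=\{(1-r)\xi+r\zeta\mid\xi\in x,\ \zeta\in z,\ \zeta-\xi\in a\}.
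\end{align*}

Let $\cX$ be any bounded lattice with a quintary map $\Gamma$ and ternary maps $\Pi_r$. Write $x\top a$ if $x$ and $a$ are complements, and put
\[
L_{xayb}(z)=M_{xabz}(y)=R_{aybz}(x)=\Gamma(x,a,y,b,z).
\]
A pair of maps $(f,g)$ is \emph{structural}, and $g$ is an \emph{adjoint} of $f$, if
\[
f\Gamma(x,ga,y,gb,z)=\Gamma(fx,a,fy,b,fz),\qquad f\Pi_r(x,ga,z)=\Pi_r(fx,a,fz),
\]
and the same holds with $f$ and $g$ interchanged. Structural pairs can be composed. We call $\cX$ a \emph{geometry} if the following hold.
\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item $((xyz)uv)=(x(uzy)v)=(xy(zuv))$, for each fixed index $ab$.
\item $\Gamma(x,a,y,b,z)=\Gamma(z,b,y,a,x)=\Gamma(a,x,y,z,b)$.
\item The pairs $(L_{xayb},L_{yaxb})$, $(M_{xabz},M_{zabx})$ and $(R_{aybz},R_{azby})$ are structural.
\item (i) $(ayb)_{ab}=a\lor b$. \ (ii) $(bya)_{ab}=a\land b$. \ (iii) $(xxz)_{ab}=z$ if $x\in U_a\cap U_b$. \ (iv) $(xyb)_{ab}=b$ if $x\top a$ and $y\top b$. \ (v) $(xya)_{ab}=a$ if $x\top b$ and $y\top a$.
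\item Each $U_a$ is an affine space, with $x-y+z=(xyz)_{aa}$ and $(1-r)x+ry=\Pi_r(x,a,y)$.
\item $(U_aU_bU_a)_{ab}\subset U_a$ and $(U_bU_aU_b)_{ab}\subset U_b$.
\end{enumerate}
The associative geometries of \cite{BeKi10} are the geometries whose lattice is complete. In any geometry, $L_{xayb}$ is an automorphism when $x,y\in U_a\cap U_b$ \cite[\S3.2]{BeKi10}. Two elements lie in the same \emph{connected component} if they are joined by a finite chain in which consecutive members have a common complement.

An \emph{associative pair} is a pair of $\bK$-modules $\bA^\pm$ with trilinear maps $\bA^\pm\times\bA^\mp\times\bA^\pm\to\bA^\pm$ satisfying the identities in (A1). A \emph{base point} is a pair $o^+\top o^-$. Its tangent pair is $T\cX=(U_{o^-},U_{o^+})$, with origins $o^+,o^-$ and products $(xyz)_{o^-o^+}$. If $\Delta$ is a complement of both $o^+$ and $o^-$, then $U_{o^-}$ is a unital algebra, the \emph{tangent algebra}, under $(x\Delta z)_{o^-o^+}$ \cite[\S3.3]{BeKi10}.

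Every Grassmannian is a geometry, and in it
\[
\Gamma(x,a,z,b,z)=(x\lor(z\land b))\land(z\lor a).
\]
At a base point of $\Gras_\bB(W)$, the product $(xyz)_{o^-o^+}$ is the composite $x\circ y^{-1}\circ z$ of relations from $o^+$ to $o^-$. The tangent pair consists of the graphs of the elements of $\Hom_\bB(o^+,o^-)$ and $\Hom_\bB(o^-,o^+)$ \cite[Chapter 2 and \S3.3]{BeKi10}. Every associative pair imbeds in a pair of this form; see \cite{Lo75} and \cite[\S3.4]{BeKi10}.

\end{document}
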